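\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\h}{\mathfrak h}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
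\newcommand{\cF}{\mathcal F}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\myem}[1]{\textbf{\textit{#1}}}

\begin{document}

\title[Closure order of real nilpotent orbits]{Normal forms and closure order of nilpotent orbits in real graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a graded semisimple Lie algebra over the complex numbers, there are general methods for finding the nilpotent orbits in a homogeneous component and their closure order. Here we treat normal forms and closure order over the real numbers, for all real forms and all cyclic gradings at once. First, we show that every nilpotent orbit contains a sum, with coefficients $\pm1$, of vectors from any prescribed weight basis, such that the weights are linearly independent. Second, we show that every minimal degeneration is obtained by deleting one term from such a sum with affinely independent weights. The closure order thus has a subword description, which appears to be new even for complex Lie algebras. The proofs use no classification. They rest on a theorem about arbitrary representations of real reductive groups: every connected component of a real semistable locus contains a signed sum of basis vectors with linearly independent weights.
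\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\g^c=\bigoplus_{i\in\Z_m}\g_i^c$ be a graded complex semisimple Lie algebra, where $m=\infty$ stands for a $\Z$-grading. Let $G_0^c$ be the connected group of automorphisms of $\g^c$ with Lie algebra $\ad\g_0^c$. Vinberg \cite{vin1,vin2} proved that $G_0^c$ has finitely many nilpotent orbits in $\g_1^c$, and classified them by carrier algebras. A full description of these orbits has two parts: a list of simple representatives, and the \myem{closure order}, in which $\cO'\leq\cO$ means $\cO'\subseteq\overline{\cO}$. An algorithm for the first part is given in \cite{gra}. De Graaf, Vinberg and Yakimova \cite{gvy} solved the second part by reducing it to the question whether certain subspaces meet the open orbit of a prehomogeneous vector space.

The same problems for a real graded semisimple Lie algebra $\g=\bigoplus_{i\in\Z_m}\g_i$ arise in the study of alternating forms \cite{djo,bgl} and of extremal black holes \cite{kim,dgrt}. L\^e \cite{le} reduced the listing of the orbits to finding the connected components of a semialgebraic set. Dietrich, Faccin and de Graaf \cite{dfg} gave an algorithm for listing the real carrier algebras. In their examples they then moved the generic elements of each carrier algebra, by ad hoc arguments, to finitely many vectors with coefficients $0$ and $\pm1$; see also \cite{dgrt}. Whether such a reduction is always possible was left open. Borovoi, de Graaf and L\^e \cite{bgl} later parametrised the real orbits inside a complex orbit by Galois cohomology.

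Less is known about the real closure order. For the trivial grading it is transported to a complex problem by the Kostant--Sekiguchi correspondence \cite{bs}; for the resulting diagrams, due to Djokovi\'c, see the references in \cite{gvy}. For general gradings, and already for real symmetric pairs, we know of no earlier method other than the general procedures of real algebraic geometry. The method of \cite{gvy} does not carry over, because a subspace can meet some real forms of an open orbit and miss others. For example, the symmetric matrices with a zero in the last diagonal position include nondegenerate matrices, but no definite one.

Here we show that both problems have a uniform answer in terms of finite sets of weight vectors.

\subsection{Main results and structure of the paper}
Let $G_0^\circ$ be the identity component of $G_0^c(\R)$, and let $G_0$ be any group with $G_0^\circ\leq G_0\leq G_0^c(\R)$. Let $\fa\leq\g_0$ be the Lie algebra of a maximal $\R$-split torus of $G_0^c$. Fix any basis $\B$ of $\g_1$ consisting of weight vectors of $\fa$, and write $\pm\B=\B\cup(-\B)$. For $\Pi\subseteq\pm\B$ put
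\[ e_\Pi=\sum\nolimits_{v\in\Pi}v. \]
We call $\Pi$ \myem{free} if the weights of its elements are distinct and linearly independent, and a \myem{simplex} if they are distinct and affinely independent. For a nilpotent orbit $\cO=G_0e$, with homogeneous $\SL_2$-triple $(h,e,f)$, define
\[ \ell(\cO)=\dim\fa-\bigl(\text{real rank of the centraliser of $\{h,e,f\}$ in $\g_0$}\bigr). \]

\begin{theorem}\label{thmA}
Every nilpotent $G_0$-orbit $\cO$ in $\g_1$ contains an element $e_\Pi$ with $\Pi$ free and $|\Pi|=\ell(\cO)$. No element of $\cO$ is a sum of fewer weight vectors.
\end{theorem}

We say that $\cO$ \myem{covers} $\cO'$ if $\cO'<\cO$ and no orbit lies strictly between them.

\begin{theorem}\label{thmB}
\leavevmode
\begin{enumerate}
\item[a)] If $\Pi$ is a simplex and $e_\Pi$ is nilpotent, then $e_{\Pi'}\in\overline{G_0e_\Pi}$ for all $\Pi'\subseteq\Pi$.
\item[b)] If the nilpotent orbit $\cO$ covers $\cO'$, then there are a simplex $\Pi$ and $v\in\Pi$ with
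\[ e_\Pi\in\cO\qquad\text{and}\qquad e_\Pi-v\in\cO'. \]
Moreover, one can arrange that $\Pi\setminus\{v\}$ is free and has $\ell(\cO')$ elements.
\end{enumerate}
Hence the closure order is generated by deleting one term from a simplex.
\end{theorem}

Theorem \ref{thmB} plays the role for nilpotent orbits that the subword property plays for the Bruhat order. It covers the trivial grading, and also complex Lie algebras (Corollary \ref{corC}); we have not found it in the literature in either case.

The statement behind these theorems is not special to Lie algebras. The definitions of $e_\Pi$ and of free sets make sense for any representation.

\begin{theorem}\label{thmC}
Let $G^c$ be a connected reductive group over $\R$, let $V$ be a real representation of $G^c$, and let $\chi$ be a character defined over $\R$. Let $\B$ be a basis of $V$ consisting of weight vectors of a maximal $\R$-split torus. Then every connected component of the real $\chi$-semistable locus, and of each real instability stratum, contains an element $e_\Pi$ with $\Pi\subseteq\pm\B$ free.
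\end{theorem}

In particular, each open real orbit of a reductive prehomogeneous vector space with reductive generic stabiliser has such a representative (Corollary \ref{corPV}). We also obtain a point of this kind in every connected component of a real Springer fibre (Corollary \ref{corH}).

Over $\C$, representatives with linearly independent weights are familiar from classification tables such as \cite{dyn,ev}, and from Ringel's theorem \cite{rin} that exceptional quiver representations are tree modules. Theorems \ref{thmA} and \ref{thmC} add that every \emph{real} component is reached, using only signs. Passing from a subspace stable under a Borel subgroup to its fixed points under a characteristic is an idea of De Concini, Lusztig and Procesi \cite{dlp}, and it is also the basis of \cite{gvy}. We use the instability theory of \cite{kem,hes,kir,ness} in the form given by Hoskins \cite{hos}; for real strata see also \cite{hss}. The new ingredient is Proposition \ref{propKey}, which is proved by following a one-parameter group, in the spirit of \cite{bb,kir}. Roughly, it says that an open set can be entered along a single basis vector from \emph{every} point of a suitable component of its boundary.

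Section \ref{secLay} introduces the class of invariant subsets that we work with, and Section \ref{secKey} proves Proposition \ref{propKey}. In Section \ref{secSS} we deduce Theorem \ref{thmC}. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{secNF} and \ref{secCl}. In Section \ref{secAlg} we turn them into an algorithm for the Hasse diagram, and Section \ref{secEx} discusses examples.

\subsection{Notation}
A superscript $c$ marks complex objects; all others are real. Closures and connected components refer to the Euclidean topology. The weight of a weight vector $v$ is $\wt(v)\in\fa^*$. If $\lambda\in\fa$ and $U$ is an $\fa$-module, then $U_k(\lambda)$ is the $k$-eigenspace of $\lambda$, and $U_{>k}(\lambda)$, $U_{\geq k}(\lambda)$, $U_{<k}(\lambda)$ are the corresponding sums of eigenspaces. We identify a cocharacter with its differential. The real rank of a real algebraic group, or of its Lie algebra, is the dimension of a maximal $\R$-split torus.

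\section{Layers}\label{secLay}

\noindent In this section and the next two, $G^c$ is a connected reductive group over $\R$ with a real representation $V$, and $G$ is the identity component of $G^c(\R)$. Let $G=KAN$ be an Iwasawa decomposition, with $A$ the identity component of the real points of a maximal $\R$-split torus. Let $\fa$ and $\fn$ be the Lie algebras of $A$ and $N$, and let $W=N_K(\fa)/Z_K(\fa)$. We do not distinguish between elements of $W$ and their representatives.

For $\lambda\in\fa$ let $P(\lambda)\leq G$ be the parabolic subgroup belonging to the non-negative eigenvalues of $\ad\lambda$. It stabilises $V_{\geq0}(\lambda)$ and $V_{>0}(\lambda)$, and $G=KP(\lambda)$. We call $\lambda$ \myem{dominant} if $N\leq P(\lambda)$. By the Bruhat decomposition \cite[\S VII.4]{kna}, the $N$-orbits on $G/P(\lambda)$ are the finitely many cells $NwP(\lambda)/P(\lambda)$ with $w\in W$. The boundary of a cell is a union of cells of smaller dimension.

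\begin{definition}
A $G$-stable subset $D\subseteq V$ is a \myem{layer} of type $\lambda\in\fa$ if there is a continuous $G$-equivariant map $\varphi\colon D\to G/P(\lambda)$ whose fibre over $P(\lambda)$ has the form $Z+V_{>0}(\lambda)$, with $Z$ an open subset of $V_0(\lambda)$.
\end{definition}

For $\mu=w\lambda$ with $w\in W$, put $Z(\mu)=wZ$. This is an open subset of $V_0(\mu)$, and the fibre of $\varphi$ over $wP(\lambda)$ is $Z(\mu)+V_{>0}(\mu)$.

\begin{lemma}\label{lemRet}
Let $D$ be a layer of type $\lambda$, and let $U\subseteq V$ be an $AN$-stable subspace. Every connected component of $U\cap D$ contains a connected component of $U\cap Z(\mu)$ for some $\mu\in W\lambda$.
\end{lemma}

\begin{proof}
Let $y\in U\cap D$. Choose $n\in N$ and $w\in W$ with $\varphi(ny)=wP(\lambda)$, and put $\mu=w\lambda$. Then $ny=x+p$ with $x\in Z(\mu)$ and $p\in V_{>0}(\mu)$, and $\exp(t\mu)ny\to x$ as $t\to-\infty$. So $x\in U\cap Z(\mu)$. Since $AN$ is connected, $x$ and $y$ lie in the same component of $U\cap D$.
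\end{proof}

\section{Entering an open set from its boundary}\label{secKey}

\noindent For an open subset $\Omega$ of a subspace $U\subseteq V$ we write $\partial\Omega=\overline\Omega\setminus\Omega$.

\begin{proposition}\label{propKey}
Let $U\subseteq V$ be an $AN$-stable subspace, and let $\Omega$ be an $AN$-stable open subset of $U$. Let $D$ be a layer of type $\lambda$ such that $D\cap\Omega=\emptyset$, and such that $D\cap\partial\Omega$ is non-empty and open in $\partial\Omega$. Then there are $\mu\in W\lambda$ and a connected component $\Omega'$ of $U\cap Z(\mu)$ such that the following hold for every $x\in\Omega'$.
\begin{enumerate}
\item[a)] The space $U_{<0}(\mu)$ is not contained in $\fn x$.
\item[b)] If $v\in U_{<0}(\mu)$ is an eigenvector of $\mu$ and $v\notin\fn x$, then $x+v\in\Omega$ or $x-v\in\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $\mu$.} Among the cells which meet $\varphi(D\cap\partial\Omega)$, choose one of maximal dimension, say $C=NwP(\lambda)/P(\lambda)$. Put $\mu=w\lambda$. From now on all eigenspaces refer to $\mu$, and $Z=Z(\mu)$. Let $a_t=\exp(t\mu)$ and $N_-=\exp(\fn_{<0})$. As $t\to+\infty$, the element $a_t$ contracts $V_{<0}$ to $0$, and conjugation by $a_t$ contracts $N_-$ to the identity.

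The cell $C$ is open in the union of all cells of dimension at most $\dim C$. Hence
\[ E=\{y\in D\cap\partial\Omega\mid\varphi(y)\in C\} \]
is open in $D\cap\partial\Omega$, and so it is open in $\partial\Omega$. Since $N=N_-(N\cap P(\mu))$, we have
\begin{equation}\label{eqE}
E\subseteq N(Z+V_{>0})\subseteq N_-V_{\geq0}.
\end{equation}
Let $y\in E$ and choose $n\in N$ with $ny\in Z+V_{>0}$. The limit of $a_tny$ as $t\to-\infty$ lies in $Z\cap\overline\Omega$, so this set is not empty. It is contained in $E$, because $Z\subseteq D$ is disjoint from $\Omega$.

For Steps 2--4, fix $x\in Z\cap\overline\Omega$. Since $x\in U_0$, we have $\fn x\cap U_{<0}=\fn_{<0}x$. Let $T$ be any $\mu$-stable subspace with
\[ U_{<0}=\fn_{<0}x\oplus T. \]

\emph{Step 2: the set $x+T$ meets $\partial\Omega$ only in $x$.} Suppose that $x+\tau\in\partial\Omega$ with $0\neq\tau\in T$. The points $a_t(x+\tau)=x+a_t\tau$ lie in $\partial\Omega$ and tend to $x\in E$ as $t\to+\infty$. Replacing $\tau$ by some $a_t\tau$, we may assume that $x+\tau\in E$. By \eqref{eqE} we can write $x+\tau=ny$ with $n\in N_-$ and $y\in V_{\geq0}$. Then
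\[ a_ty=(a_tn^{-1}a_t^{-1})\,a_t(x+\tau)\longrightarrow x\qquad(t\to+\infty). \]
As $y\in V_{\geq0}$, this forces $y=x$. So $x+\tau=\exp(\xi)x$ for some non-zero $\xi\in\fn_{<0}$.

Let $j<0$ be the largest eigenvalue for which the component $\xi_j$ of $\xi$ is non-zero, and choose $\xi$ so that $j$ is as small as possible. The component of $\tau$ of eigenvalue $j$ is $\xi_jx$. It lies in $T\cap\fn_{<0}x$, so $\xi_jx=0$. Hence $\exp(\xi)\exp(-\xi_j)$ also maps $x$ to $x+\tau$. By the Baker--Campbell--Hausdorff formula, its logarithm involves only eigenvalues smaller than $j$. This contradicts the choice of $\xi$.

\emph{Step 3: the set $x+(T\setminus\{0\})$ meets $\overline\Omega$.} The map
\[ N_-\times(U_{\geq0}\oplus T)\to U,\qquad(n,y)\mapsto ny, \]
is a submersion at $(1,x)$. Since $x\in\overline\Omega$ and $\Omega$ is $N$-stable, there is a sequence
\[ y_i=x_i+p_i+\tau_i\in\Omega,\qquad x_i\in U_0,\quad p_i\in U_{>0},\quad\tau_i\in T, \]
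with $x_i\to x$, $p_i\to0$ and $\tau_i\to0$. For large $i$ we have $x_i\in Z$, hence $x_i+p_i\in D$. As $D\cap\Omega=\emptyset$, it follows that $\tau_i\neq0$.

Take a Euclidean norm for which the eigenspaces of $\mu$ are orthogonal. For large $i$ there is $t_i\leq0$ with $\|a_{t_i}\tau_i\|=1$, and then $\|a_{t_i}p_i\|\leq\|p_i\|$. So a subsequence of the points $a_{t_i}y_i\in\Omega$ converges to a point $x+\tau$ with $\tau\in T$ and $\|\tau\|=1$.

\emph{Step 4: a) and b) hold for $x$.} Step 3 shows that $T\neq0$, which is a). Given $v$ as in b), we may choose $T$ to contain $v$. By Step 2,
\[ \{\tau\in T\setminus\{0\}\mid x+\tau\in\Omega\}=\{\tau\in T\setminus\{0\}\mid x+\tau\in\overline\Omega\}. \]
This set is therefore open and closed in $T\setminus\{0\}$, and it is non-empty by Step 3. So it contains a connected component of $T\setminus\{0\}$. Every such component contains $v$ or $-v$.

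\emph{Step 5: choice of $\Omega'$.} It remains to show that $Z\cap\overline\Omega$ contains a component of $U\cap Z$. It is non-empty and closed in $U\cap Z$, so it suffices to show that it is open there. Let $x\in Z\cap\overline\Omega$. By Step 4 there is $v\in U_{<0}$ with $x+v\in\Omega$. Then $x'+v\in\Omega$ for all $x'\in U_0$ near $x$, and so $x'=\lim_{t\to+\infty}a_t(x'+v)\in\overline\Omega$.
\end{proof}

\section{Semistable loci and prehomogeneous vector spaces}\label{secSS}

\noindent Let $\chi$ be a character of $G^c$ defined over $\R$. A vector $y\in V^c$ is \myem{semistable} if $F(y)\neq0$ for some polynomial $F$ which is semi-invariant of weight $\chi^n$ with $n>0$. Otherwise it is \myem{unstable}. Let $V^\sst$ be the set of real semistable vectors.

\subsection{Real instability strata}
On the cocharacters of a maximal torus defined over $\R$, choose an integral inner product which is invariant under the Weyl group of $G^c$ and under complex conjugation. It defines a length $\|\nu\|$ for all cocharacters $\nu$ of $G^c$. For $\nu\neq0$ put $c(\nu)=-\langle\chi,\nu\rangle/\|\nu\|$. For unstable $y$, let $M(y)$ be the supremum of $c(\nu)$ over all $\nu\neq0$ with $y\in V^c_{\geq0}(\nu)$. An indivisible $\nu$ attaining this supremum is \myem{optimal} for $y$. The following is due to Kempf, Hesselink, Kirwan and Ness; for this version see \cite[\S2]{hos}.

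\begin{theorem}\label{thmK}
\leavevmode
\begin{enumerate}
\item[a)] If $y$ is unstable, then $M(y)>0$ and optimal cocharacters for $y$ exist. They are conjugate to each other and define the same parabolic subgroup $P^c_y$. Each maximal torus of $P_y^c$ contains exactly one of them. As $y$ varies, only finitely many conjugacy classes occur.
\item[b)] If $\nu$ is optimal for some vector, then the set of all vectors for which it is optimal is $Z^c_\nu+V^c_{>0}(\nu)$. Here $Z^c_\nu$ is the semistable locus of $V^c_0(\nu)$ for the centraliser of $\nu$, with respect to a positive multiple of $\|\nu\|^2\chi-\langle\chi,\nu\rangle\nu^*$, where $\nu^*$ is dual to $\nu$.
\end{enumerate}
\end{theorem}

Let $\Lambda$ be the finite set of dominant cocharacters $\lambda\in\fa$ which are optimal for some real vector. For $\lambda\in\Lambda$, let $Z_\lambda$ be the set of real points of $Z_\lambda^c$. The sets
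\[ D_\lambda=G\bigl(Z_\lambda+V_{>0}(\lambda)\bigr) \]
are the \myem{real instability strata}.

\begin{lemma}\label{lemStr}
\leavevmode
\begin{enumerate}
\item[a)] The set $V\setminus V^\sst$ is the disjoint union of the $D_\lambda$, and $D_\lambda$ is a layer of type $\lambda$. For $\mu\in W\lambda$, the set $Z(\mu)$ is the real semistable locus of $V_0(\mu)$ for a real character of the centraliser of $\mu$.
\item[b)] If $\lambda\neq\lambda'$ and $c(\lambda)\leq c(\lambda')$, then $D_\lambda\cap\overline{D_{\lambda'}}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $y$ is real and unstable, then $P_y^c$ is stable under complex conjugation, so it has a maximal torus defined over $\R$. The unique optimal cocharacter in this torus is defined over $\R$, hence it is $G$-conjugate to a dominant one in $\fa$. So $y$ lies in some $D_\lambda$. The union is disjoint, because distinct dominant cocharacters are not $G^c$-conjugate.

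Let $y\in D_\lambda$, so that $M(y)=c(\lambda)$. If $g\in G$ and $g^{-1}y\in V_{\geq0}(\lambda)$, then $g\lambda$ is optimal for $y$. So the coset $\varphi(y)=gP(\lambda)$ is determined by $y$, and $g^{-1}y\in Z_\lambda+V_{>0}(\lambda)$. The map $\varphi$ is equivariant, and its graph is closed in $D_\lambda\times G/P(\lambda)$. Since $G/P(\lambda)$ is compact, $\varphi$ is continuous. The last assertion is Theorem \ref{thmK}b).

b) The set $GV_{\geq0}(\lambda')=KV_{\geq0}(\lambda')$ is closed and contains $D_{\lambda'}$. Its elements $y$ satisfy $M(y)\geq c(\lambda')$, with equality only if $y\in D_{\lambda'}$. So it does not meet $D_\lambda$.
\end{proof}

\subsection{Representatives of the components}
Let $\B$ be a basis of $V$ consisting of weight vectors of $\fa$. We call a subspace of $V$ \myem{standard} if it is $AN$-stable and spanned by a subset of $\B$. Theorem \ref{thmC} is the case $U=V$ of the next result; the more general form is needed for the induction.

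\begin{theorem}\label{thmSS}
Let $U\subseteq V$ be a standard subspace. Every connected component of $U\cap V^\sst$, and of each $U\cap D_\lambda$, contains an element $e_\Pi$ with $\Pi\subseteq\pm\B$ free.
\end{theorem}

\begin{proof}
First note the following. If $\mu\in\fa$ is a cocharacter, then its centraliser $L^c$ is a connected reductive group over $\R$, with Iwasawa subgroups $A$ and $N\cap L^c$. The set $\B\cap V_0(\mu)$ is a weight basis of the $L^c$-module $V_0(\mu)$, and $U_0(\mu)$ is a standard subspace of it. So by Lemmas \ref{lemRet} and \ref{lemStr}a), it suffices to treat $U\cap V^\sst$. We do this for all $(G^c,V,\chi,\B,U)$, by induction on $\dim V$.

Let $\Omega$ be a component of $U\cap V^\sst$. It is open in $U$ and $AN$-stable. If $\partial\Omega=\emptyset$, then $\Omega=U$ contains $0=e_\emptyset$. Suppose that $\partial\Omega\neq\emptyset$. All points of $\partial\Omega$ are unstable. Choose $\lambda\in\Lambda$ with $D_\lambda\cap\partial\Omega\neq\emptyset$ and $c(\lambda)$ minimal. By Lemma \ref{lemStr}b), the set $D_\lambda\cap\partial\Omega$ is open in $\partial\Omega$.

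Let $\mu$ and $\Omega'$ be given by Proposition \ref{propKey}. Part a) of that proposition shows that $U_{<0}(\mu)\neq0$, so $\dim V_0(\mu)<\dim V$. By Lemma \ref{lemStr}a) and induction, $\Omega'$ contains an element $x=e_{\Pi'}$ with $\Pi'\subseteq V_0(\mu)$ free. Since $U_{<0}(\mu)$ is spanned by elements of $\B$, one of these lies outside $\fn x$. So Proposition \ref{propKey}b) yields $v\in\pm\B$ with $\wt(v)(\mu)<0$ and $x+v\in\Omega$. The weights of $\Pi'$ vanish on $\mu$, hence $\Pi=\Pi'\cup\{v\}$ is free.
\end{proof}

Now suppose that $G^c$ has an open orbit on $V^c$, and let $V^\circ$ be its set of real points. The connected components of $V^\circ$ are the open $G$-orbits in $V$.

\begin{corollary}\label{corPV}
Suppose that the stabilisers of the points of $V^\circ$ are reductive. Let $U$ be a standard subspace, let $\Omega$ be a connected component of $U\cap V^\circ$, and let $s$ be the real rank of the stabiliser of a point of $\Omega$. Then $\Omega$ contains an element $e_\Pi$ with $\Pi$ free and $|\Pi|=\dim\fa-s$.
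\end{corollary}

\begin{proof}
The open complex orbit is affine, being a quotient by a reductive subgroup. So its complement is the zero set of a single polynomial $F$, which we can take to be real. It is semi-invariant, say of weight $\chi$. Every semi-invariant of weight $\chi^n$ is a scalar multiple of $F^n$, so $V^\circ=V^\sst$. Apart from the value of $|\Pi|$, the assertion now follows from Theorem \ref{thmSS}.

To control $|\Pi|$, let $x\in\Omega$. Write $x=gx_0$ with $g\in G$, such that a maximal split torus of the stabiliser of $x_0$ has its Lie algebra $\fs_0$ in $\fa$. Choose $\nu\in\fs_0$ with the same centraliser in $G$ as $\fs_0$. By the Bruhat decomposition, $g=nwzu$, where $n\in N$, $w\in W$, the element $z$ centralises $\nu$, and $u$ lies in the unipotent radical of $P(\nu)$. As $t\to-\infty$, the points $\exp(t\,w\nu)\,n^{-1}x$ of $\Omega$ tend to $x_1=wzx_0$. This point lies in $U\cap V^\circ$, hence in $\Omega$. It is annihilated by $\fs_1=w\fs_0$.

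Let $G_1^c$ be the centraliser of $\fs_1$, and let $V_1\subseteq V$ be the subspace annihilated by $\fs_1$. Taking $\fs_1$-invariants in $\mathrm{Lie}(G)x_1=V$ shows that $G_1^cx_1$ is open in $V_1^c$. The stabiliser of $x_1$ in $G_1^c$ is the centraliser of a torus in a reductive group, so it is reductive. By the first paragraph, the component of $U\cap V_1^\circ$ through $x_1$ contains some $e_\Pi$ with $\Pi\subseteq V_1$ free. This component lies in $\Omega$. The weights of $\Pi$ vanish on $\fs_1$, so $|\Pi|\leq\dim\fa-s$. Conversely, their common kernel annihilates $e_\Pi$, so $\dim\fa-|\Pi|\leq s$.
\end{proof}

\section{Normal forms in graded Lie algebras}\label{secNF}

\noindent We return to the notation of the introduction and put $V=\g_1$. Let $G_0^\circ=KAN$, with Weyl group $W$. We apply the previous sections to the group $G_0^c\times\C^*$, where the second factor acts by scalars. Thus $G=G_0^\circ\times\R_{>0}$, and the element $\lambda=(h,-2)$ of $\fa\oplus\R$ satisfies
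\[ V_0(\lambda)=V_2(h),\qquad V_{>0}(\lambda)=V_{>2}(h),\qquad V_{<0}(\lambda)=V_{<2}(h). \]

We use the following standard facts; see \cite{vin2}, \cite[Thm 2.1]{le} and \cite[\S4]{bgl}. Each nilpotent $e\in\g_1$ lies in an $\SL_2$-triple $(h,e,f)$ with $h\in\g_0$ and $f\in\g_{-1}$; for $e=0$ we take the zero triple. The element $h$ is a \myem{characteristic} of $e$, and $f$ is determined by $h$ and $e$. The centraliser of the triple in $G_0^c$ is reductive. The centraliser of $e$ is its semidirect product with a unipotent group whose Lie algebra lies in $(\g_0^c)_{>0}(h)$. The real points of this unipotent group act transitively on the characteristics of $e$. After conjugating by $G_0^\circ$, we can assume that $h\in\fa$ is dominant.

The nilpotent $G_0^\circ$-orbits are the connected components of the real points of the complex nilpotent orbits. So they are finite in number and locally closed, and the boundary of each is a union of orbits of smaller dimension. They are stable under $\R_{>0}$, since $[h,e]=2e$.

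For a characteristic $h\in\fa$, let $L(h)^c$ be its centraliser in $G_0^c$, and put
\[ V_2(h)^\circ=\{x\in V_2(h)\mid[\fz_{\g_0}(h),x]=V_2(h)\}. \]

\begin{lemma}\label{lemOrb}
Let $(h,e,f)$ be a homogeneous $\SL_2$-triple with $h\in\fa$, and let $\cO=G_0^\circ e$.
\begin{enumerate}
\item[a)] The group $L(h)^c$ has an open orbit on $V_2(h)^c$, with reductive stabilisers and with set of real points $V_2(h)^\circ$. Every $x\in V_2(h)^\circ$ has characteristic $h$, and $x+V_{>2}(h)\subseteq G_0^\circ x$.
\item[b)] The orbit $\cO$ is a layer of type $(h,-2)$, and $Z$ is a union of components of $V_2(h)^\circ$.
\item[c)] The set $\cO\cap V_{\geq2}(h)$ is open in $V_{\geq2}(h)$, and it is contained in $V_2(h)^\circ+V_{>2}(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By $\SL_2$-theory, $\ad e$ maps $(\g_0)_k(h)$ onto $V_{k+2}(h)$ for all $k\geq0$. The case $k=0$ gives the open orbit. The stabiliser of $e$ in $L(h)^c$ is the centraliser of the triple. Each $x\in V_2(h)^\circ$ is $L(h)^c$-conjugate to $e$, so it lies in a triple $(h,x,f')$; here $f'$ is unique, hence real. The cases $k>0$, applied to $x$, show that the orbit of $x$ under the unipotent radical of $P(h)$ is open in $x+V_{>2}(h)$. Orbits of unipotent groups are closed, so it equals $x+V_{>2}(h)$.

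b) The centraliser of $e$ in $G_0^\circ$ lies in $P(h)$. So $ge\mapsto gP(h)$ is a well-defined continuous map on $\cO$, and it is invariant under $\R_{>0}$. By the proof of a), its fibre over $P(h)$ is $P(h)e=Z+V_{>2}(h)$, where $Z$ is the orbit of $e$ under the centraliser of $h$ in $G_0^\circ$.

c) Put $U=V_{\geq2}(h)$ and $\fp=(\g_0)_{\geq0}(h)$. By b), $\dim\cO=\dim\g_0/\fp+\dim U$. For $y\in\cO\cap U$ we also have $\dim\cO=\dim[\g_0,y]\leq\dim\g_0/\fp+\dim[\fp,y]$. Hence $[\fp,y]=U$. So $P(h)y$ is open in $U$, and the projection of $y$ to $V_2(h)$ lies in $V_2(h)^\circ$.
\end{proof}

\begin{theorem}\label{thmComp}
Let $\cO$ be a nilpotent $G_0^\circ$-orbit and let $U\subseteq\g_1$ be a standard subspace. Every connected component of $U\cap\cO$ contains an element $e_\Pi$ with $\Pi$ free and $|\Pi|=\ell(\cO)$. Moreover, $\Pi$ can be chosen such that $e_\Pi\in V_2(h)^\circ$ for a characteristic $h\in\fa$.
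\end{theorem}

\begin{proof}
By Lemmas \ref{lemRet} and \ref{lemOrb}b), the given component contains a component of $U\cap V_2(h)^\circ$ for some characteristic $h\in\fa$. By Lemma \ref{lemOrb}a), we can apply Corollary \ref{corPV} to the $L(h)^c$-module $V_2(h)$ and its standard subspace $U_2(h)$. The stabiliser occurring there is the centraliser of an $\SL_2$-triple for $\cO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The first assertion is Theorem \ref{thmComp} with $U=\g_1$. If $e\in\cO$ is a sum of $k$ weight vectors, then it is centralised by a split torus of dimension at least $\dim\fa-k$. This torus embeds in the reductive quotient of the centraliser of $e$. Hence $k\geq\ell(\cO)$.
\end{proof}

Let $Q\geq AN$ be a parabolic subgroup of $G_0^\circ$, let $U$ be a $Q$-stable standard subspace, and let $e\in\g_1$ be nilpotent. The associated real Hessenberg variety is
\[ X=\{gQ\in G_0^\circ/Q\mid g^{-1}e\in U\}. \]
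For the trivial grading, $Q$ minimal and $U=\fn$, this is the real Springer fibre of $e$.

\begin{corollary}\label{corH}
Every connected component of $X$ contains a point $gQ$ with $g^{-1}e=e_\Pi$ for some free $\Pi\subseteq U$. In particular, the nilpotent orbits which meet $U$ are exactly the orbits of these finitely many $e_\Pi$.
\end{corollary}

\begin{proof}
Let $g_1Q\in X$ and $\cO=G_0^\circ e$. The components of the semialgebraic set $U\cap\cO$ are path connected. So by Theorem \ref{thmComp}, there is a path in $U\cap\cO$ from $g_1^{-1}e$ to some $e_\Pi$. Lift it along the fibre bundle $G_0^\circ\to\cO$, $g\mapsto g^{-1}e$, starting at $g_1$. For the last assertion, note also that $e_\Pi$ is nilpotent for every free $\Pi$, as some element of $\fa$ is positive on all its weights.
\end{proof}

\section{The closure order}\label{secCl}

\noindent We first prove a more precise form of Theorem \ref{thmB}b), which is needed in Section \ref{secAlg}.

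\begin{proposition}\label{propCov}
Let $\cO$ and $\cO'$ be nilpotent $G_0$-orbits such that $\cO$ covers $\cO'$, and let $h\in\fa$ be a dominant characteristic of $\cO$. Then there are a characteristic $h'\in\fa$, a free set $\Pi'$ with $\ell(\cO')$ elements, and $v\in\pm\B$, such that
\[ e_{\Pi'}\in\cO'\cap V_2(h')^\circ,\qquad\wt(v)(h')<2,\qquad e_{\Pi'}+v\in\cO\cap V_{\geq2}(h). \]
\end{proposition}

\begin{proof}
Each $G_0$-orbit is a finite union of $G_0^\circ$-orbits of the same dimension, which $G_0$ permutes transitively. Choose such a component $\cO_1$ of $\cO$ with characteristic $h$, and a component $\cO_1'$ of $\cO'$ in its closure. A $G_0^\circ$-orbit strictly between these two would, by dimension, give a $G_0$-orbit strictly between $\cO'$ and $\cO$. So we may assume that $G_0=G_0^\circ$.

Put $U=V_{\geq2}(h)$ and $\Omega=\cO\cap U$. The subspace $U$ is standard. The set $\Omega$ is stable under $AN\times\R_{>0}$, and it is open in $U$ by Lemma \ref{lemOrb}c). We check the hypotheses of Proposition \ref{propKey} for $D=\cO'$, which is a layer by Lemma \ref{lemOrb}b). Clearly $\cO'\cap\Omega=\emptyset$.

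Since $G_0=KP(h)$, we have $\cO=K\Omega$. As $K$ is compact, $\overline\cO=K\overline\Omega$. So $\cO'$ meets $\overline\Omega$, and hence $\partial\Omega$. Next, $\partial\Omega\subseteq\overline\cO\setminus\cO$. Because $\cO$ covers $\cO'$, no orbit in $\overline\cO\setminus\cO$ other than $\cO'$ has a point of $\cO'$ in its closure. There are finitely many such orbits, so $\cO'\cap\partial\Omega$ is open in $\partial\Omega$.

Proposition \ref{propKey} now yields $\mu=(h',-2)$, with $h'\in\fa$ a characteristic of $\cO'$, and a component $\Omega'$ of $U\cap V_2(h')^\circ$ contained in $\cO'$. By Corollary \ref{corPV}, applied to the $L(h')^c$-module $V_2(h')$, the set $\Omega'$ contains an element $x=e_{\Pi'}$ with $\Pi'$ free and $|\Pi'|=\ell(\cO')$. By Proposition \ref{propKey}a), some element of $\B\cap U_{<2}(h')$ lies outside $[\fn,x]$. By Part b), this element or its negative is a vector $v$ with $x+v\in\Omega$.
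\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
a) The weights of $\Pi$ are affinely independent. So there are $a\in\fa$ and $c\in\R$ such that $\wt(u)(a)+c$ equals $0$ for $u\in\Pi'$ and equals $1$ for $u\in\Pi\setminus\Pi'$. The vectors $\exp(t\ad a)(e^{tc}e_\Pi)$ lie in the orbit of $e_\Pi$, and they tend to $e_{\Pi'}$ as $t\to-\infty$.

b) Take $\Pi=\Pi'\cup\{v\}$ with $\Pi'$ and $v$ as in Proposition \ref{propCov}. The weights of $\Pi'$ are linearly independent and take the value $2$ on $h'$, whereas $\wt(v)$ does not. So $\Pi$ is a simplex.

The last assertion follows because a finite partial order is generated by its covering relations.
\end{proof}

Together, Theorems \ref{thmA} and \ref{thmB} show that $\ell(\cO)\leq\ell(\cO')+1$ whenever $\cO$ covers $\cO'$. Over the complex numbers no signs are needed.

\begin{corollary}\label{corC}
Let $\g^c$ be a graded complex semisimple Lie algebra, and fix a basis of $\g_1^c$ consisting of weight vectors of a Cartan subalgebra of $\g_0^c$. If the nilpotent $G_0^c$-orbit $\cO$ covers $\cO'$, then there are basis vectors $v_1,\ldots,v_k$ with affinely independent weights such that
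\[ v_1+\dots+v_k\in\cO\qquad\text{and}\qquad v_1+\dots+v_{k-1}\in\cO'. \]
\end{corollary}

\begin{proof}
View $\g^c$ as a real Lie algebra, and let $\B$ consist of the given basis vectors and their multiples by $\sqrt{-1}$. Theorem \ref{thmB} gives the assertion up to non-zero complex coefficients. Since the weights are affinely independent, an element of the maximal torus and a scalar together move all coefficients to $1$. Both preserve $\cO$ and $\cO'$.
\end{proof}

\section{Listing the orbits and their degenerations}\label{secAlg}

\noindent In this section $G_0=G_0^c(\R)$. To obtain the Hasse diagram from Theorems \ref{thmA} and \ref{thmB}, one has to sort finitely many explicit vectors into orbits. Orbits with different dominant characteristics are distinct, so it suffices to compare elements of the same $V_2(h)^\circ$. For completeness we record how a theorem of Rao reduces this to a question about semisimple elements; we claim no novelty for this step.

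For a characteristic $h\in\fa$ let
\[ \fl=\bigoplus\nolimits_{k\in\Z}\{y\in\g_{k\bmod m}\mid[h,y]=2ky\}. \]
This is a reductive subalgebra of $\g$, cf.\ \cite[\S5]{gvy}. Let $L^c\leq\mathrm{Aut}(\g^c)$ be the connected subgroup with Lie algebra $\ad\fl^c$, and let $L=L^c(\R)$.

\begin{proposition}\label{propConj}
Let $(h,e,f)$ and $(h,e',f')$ be homogeneous $\SL_2$-triples. Then $e$ and $e'$ are $G_0$-conjugate if and only if $e-f$ and $e'-f'$ are $L$-conjugate.
\end{proposition}

\begin{proof}
The centralisers of $h$ in $G_0^c$ and in $L^c$ are connected and have the same Lie algebra, so both equal $L(h)^c$. If $e$ and $e'$ are $G_0$-conjugate, then so are the triples, and the conjugating element lies in $L(h)^c(\R)\leq L$. For the converse we use Rao's theorem \cite[\S9.4]{cm}: two $\SL_2$-triples in a real semisimple Lie algebra with the same element $e-f$ are conjugate under the connected adjoint group. Applied to $[\fl,\fl]$, it shows that some $g\in L$ maps the first triple to the second. Since $g$ fixes $h$, it lies in $G_0$.
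\end{proof}

The elements $e-f$ and $e'-f'$ are elliptic, so they can be moved into a fixed maximally compact Cartan subalgebra $\h$ of $\fl$. There, $L$-conjugacy is the same as conjugacy under the real Weyl group $N_L(\h)/Z_L(\h)$, because the maximally compact Cartan subalgebras of a centraliser are conjugate. Real Weyl groups are discussed in \cite[\S3]{dfg}.

Let $\cH\subseteq\fa$ be the set of dominant characteristics, including $0$. These are the dominant elements of $\fa$ which are characteristics of complex nilpotent orbits, so $\cH$ is known from the complex classification \cite{gra}.

\begin{algorithm}\label{alg}
The input is $(\g,\fa,\B,\cH)$. The output is the set of nilpotent $G_0$-orbits in $\g_1$, with its closure order.
\begin{enumerate}
\item For each $h\in W\cH$, list the set $\cF(h)$ of free $\Pi\subseteq\pm\B\cap V_2(h)$ with $e_\Pi\in V_2(h)^\circ$.
\item Sort the resulting vectors $e_\Pi$ into orbits, using the action of $W$ and Proposition \ref{propConj}. Write $[\Pi]$ for the orbit of $e_\Pi$.
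\item Run over all $h\in\cH$, $h'\in W\cH$, $\Pi'\in\cF(h')$, and $v\in\pm\B$ with $\wt(v)(h')<2$. Put $\Pi=\Pi'\cup\{v\}$. If $\Pi\subseteq V_{\geq2}(h)$ and $\Pi\cap V_2(h)\in\cF(h)$, then record the relation $[\Pi']\leq[\Pi\cap V_2(h)]$.
\item Return the orbits and the reflexive transitive closure of the recorded relations.
\end{enumerate}
\end{algorithm}

\begin{proposition}
Algorithm \ref{alg} is correct.
\end{proposition}

\begin{proof}
Every orbit occurs in Step 2, by Theorem \ref{thmComp}. If a relation is recorded in Step 3, then $e_\Pi$ lies in $[\Pi\cap V_2(h)]$ by Lemma \ref{lemOrb}a). Since $\Pi$ is a simplex, the relation holds by Theorem \ref{thmB}a).

Conversely, let $\cO$ cover $\cO'$, and take $h$, $h'$, $\Pi'$, $v$ as in Proposition \ref{propCov}. By Lemma \ref{lemOrb}c), the sum of the elements of $\Pi\cap V_2(h)$ lies in $V_2(h)^\circ$. Their weights are affinely independent and take the value $2$ on $h$, so they are linearly independent. Hence $\Pi\cap V_2(h)\in\cF(h)$, and $\cO'\leq\cO$ is recorded.
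\end{proof}

\begin{remark}
Steps 1 and 3 involve only ranks of matrices; no polynomial equations or inequalities have to be solved. The search can also be shortened: by Proposition \ref{propKey}b), for given $h$, $h'$ and $\Pi'$ it is enough to try the two signs of one vector in $\B\cap V_{\geq2}(h)\cap V_{<2}(h')$ outside $[\fn,e_{\Pi'}]$. We have not implemented the algorithm, and we make no claim about its running time.
\end{remark}

\section{Examples}\label{secEx}

\noindent We illustrate the results with two gradings studied in \cite{dfg}, and we show that the ground field matters.

\begin{example}
Let $\g$ be split of type $G_2$, with the $\Z_2$-grading for which $\g_0=\SL_2(\R)\oplus\SL_2(\R)$ and $\g_1=S^3(\R^2)\otimes\R^2$. Let $G_0=G_0^c(\R)$. There are seven non-zero nilpotent orbits, see \cite{kim,dfg}. Let $X,Y$ and $s,t$ be bases of the two copies of $\R^2$, and put
\[ a=X^3s,\qquad b=X^2Ys,\qquad c=XY^2s,\qquad d=X^3t. \]
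These vectors have weights $(3,1)$, $(1,1)$, $(-1,1)$ and $(3,-1)$. With the dimension as subscript, the orbits are represented by
\[ \cO_3\colon a,\qquad\cO_4\colon b,\qquad\cO_5^\pm\colon c\pm a,\qquad\widetilde\cO_5^\pm\colon d\pm b,\qquad\cO_6\colon c+d. \]
The two orbits $\cO_5^\pm$ differ in the number of real roots of the cubic. The two orbits $\widetilde\cO_5^\pm$ have characteristic $h=(1,1)$, and $L(h)^c(\R)$ is a torus which preserves the sign of the product of the two coefficients. For $\cO_6$ we have $h=(2,4)$, with $V_2(h)=\langle c,d\rangle$ and $V_{>2}(h)=\langle a,b\rangle$. The covering relations between non-zero orbits are realised as follows.
\[
\begin{array}{c|c|c}
\text{relation}&\text{simplex}&\text{deleted term}\\\hline
\cO_3<\cO_4&\{a,b\}&b\\
\cO_4<\cO_5^\pm&\{c,\pm a\}&\pm a\\
\cO_4<\widetilde\cO_5^\pm&\{d,\pm b\}&d\\
\cO_5^\pm<\cO_6&\{c,\pm a,d\}&d\\
\widetilde\cO_5^\pm<\cO_6&\{d,\pm b,c\}&c
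\end{array}
\]
No single weight vector lies in $\cO_5^\pm$, so the fourth row needs three terms, whereas $\dim\fa=2$. Thus affine independence cannot be replaced by linear independence in Theorem \ref{thmB}. For $\Z$-gradings the two notions agree, since all weights of $\g_1$ take the value $1$ on the element that defines the grading.
\end{example}

\begin{example}
Table 2 of \cite{dfg} lists the fifteen non-zero real orbits on the $64$-dimensional spinor module of $\mathrm{Spin}_{14}\times\R^*$, where the spin group is split. They were computed from a $\Z$-grading of $E_8$, with $\dim\fa=8$. The next table gives, for the real forms of each complex orbit, the real rank of the centraliser and the number of terms of the representative listed there.
\[
\begin{array}{l|ccccccccc}
\text{orbit}&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm{V}&\mathrm{VI}&\mathrm{VII}&\mathrm{VIII}&\mathrm{IX}\\\hline
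\text{real rank}&7&6&5&6,4&4&5,3&4,2&3,1&4,2,0\\
\text{terms}&1&2&3&2,4&4&3,5&4,6&5,7&4,6,8
\end{array}
\]
All coefficients in those representatives are $\pm1$, and in each case the two numbers add up to $8$. This agrees with Theorem \ref{thmA}, which also shows that none of these representatives can be shortened.
\end{example}

\begin{example}
Theorem \ref{thmA} has no analogue over $\Q$, even with arbitrary coefficients. Consider the binary cubics, which arise from a $\Z$-grading of $G_2$ with $\dim\fa=2$. A cubic with at most two monomials either has a rational linear factor or is of the form $pX^3+qY^3$. So the rational orbit of an irreducible cubic with three real roots contains no such element.
\end{example}

\end{document}
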